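\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\tL}{\widetilde\Lambda}
\newcommand{\tD}{\widetilde D}
\newcommand{\opi}{\overline\pi}
\newcommand{\eps}{\varepsilon}
\newcommand{\hplus}{\mathop{\widehat\bigoplus}}

\begin{document}

\title[The optimal radius of overconvergence]{The optimal radius of overconvergence for Galois representations over pseudorigid spaces}
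\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the radius of overconvergence that can be guaranteed for a family of representations of $\Gal_K$ over a pseudorigid space. It is a quotient of two numbers. The numerator measures how close $p$ is to $0$ and wild inertia is to acting trivially. The denominator is an explicit function of the different of $K$, and we prove that it is best possible for every $K$, with coefficients of either characteristic. The proof replaces the Tate--Sen estimates with a sharp bound for the resolvent of a generator of $\Gamma$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K/\Q_p$ be a finite extension. This article concerns the annulus on which the $(\varphi,\Gamma)$-module of a family of representations of $\Gal_K$ converges. The coefficients are a pseudoaffinoid algebra $R$, that is, a complete Tate ring with a ring of definition $R_0$ formally of finite type over $\Z_p$. Thus $R$ may have characteristic $0$, characteristic $p$, or mixed characteristic.

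Cherbonnier and Colmez~\cite{CC} proved that the $(\varphi,\Gamma)$-module of a $p$-adic representation converges on some annulus at the boundary of the open unit disk. This was extended to rigid analytic families by Berger--Colmez~\cite{BC} and Kedlaya--Liu~\cite{KL}, and to pseudorigid families by Bellovin~\cite[Theorem 1.1]{Bel}. Porat~\cite{Por1} treated families of \'etale $(\varphi,\Gamma)$-modules which need not come from Galois representations.

In families, the width of the annulus comes from the constants in the Tate--Sen axioms, which were estimated by Colmez~\cite{Col}. By a different method, Gao~\cite{Gao} gave an explicit width for representations over $\Z_p$, depending only on $p$, the rank, and the ramification index and residue degree of $K$. To our knowledge, the best possible width was not known for any $K$. We determine it for all $K$ and all $p$.

Let $\chi$ be the cyclotomic character, $H_K:=\ker(\chi|_{\Gal_K})$, and $\Gamma_K:=\Gal_K/H_K$. Fix a pseudo-uniformizer $u\in R_0$. We index the perfect and imperfect period rings $\tL_{R,(0,b]}$ and $\Lambda_{R,(0,b],K}$ so that they live on the region $|u|^b\leq|\pi|<1$. (The corresponding index in~\cite{Bel} is $\frac{p-1}{p}b$.)

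Our bound involves two invariants. Let $M$ be a finite projective $R$-module with a continuous linear action of $\Gal_K$, and let $M_0$ be a $\Gal_K$-stable finite $R_0$-submodule spanning $M$. Let $P_K$ be the wild inertia group, and let $\mathfrak m_K\subset\Z_p[P_K]$ be the ideal generated by $p$ and the elements $g-1$. We set
\[ w_K(M):=\sup\{j/n \mid \mathfrak m_K^nM_0\subset u^jM_0\}\in(0,\infty]. \]
This is positive because $P_K$ acts on $M_0/uM_0$ through a finite $p$-group. It is independent of $R_0$ and $M_0$ because any two choices are commensurable.

The second invariant depends only on the ramification index $e_K$ and the different $\mathfrak D_{K}$ of $K/\Q_p$:
\[ \delta_K:=v_p(\mathfrak D_{K})-1+\frac1{e_K},\qquad c_K:=\max_{k\in\Z}\,p^k\bigl(2+(p-1)(\delta_K-k)\bigr). \]
For example, $c_K=2$ if $K$ is tamely ramified, $c_K=p^{n-1}+1$ if $K=\Q_p(\mu_{p^n})$, and $c_K=2p^n$ if $K=\Q_p(p^{1/p^n})$. In general $2\leq c_K\leq 2e_K$.

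Let $D_{\rig,K}(M)$ denote the germ at the boundary of the $(\varphi,\Gamma_K)$-module constructed in~\cite{Bel}. Our main theorem is the following.

\begin{thm}\label{thm: main}
Let $R$ be a pseudoaffinoid algebra, and let $M$ be a continuous representation of $\Gal_K$ on a projective $R$-module of rank $d\geq1$. Let $b>0$ be a rational number such that
\[ b<\frac{w_K(M)}{c_K}, \]
or more generally such that $b<w_L(M)/c_L$ for some finite extension $L/K$. Then $D_{\rig,K}(M)$ extends, uniquely and functorially, to a projective $(\varphi,\Gamma_K)$-module $D_{(0,b],K}(M)$ over $\Lambda_{R,(0,b],K}$, and there is an isomorphism
\[ \tL_{R,(0,b]}\otimes_{\Lambda_{R,(0,b],K}}D_{(0,b],K}(M)\xrightarrow\sim\tL_{R,(0,b]}\otimes_RM \]
commuting with $\Gal_K$ and $\varphi$.
\end{thm}

The ring $\Lambda_{R,(0,b],K}$ is defined in~\cite{Bel} only for $b$ below a bound depending on $R$ and $K$. Its construction in the range above is the case $M=R$ of the theorem.

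The constant cannot be lowered for any $K$, even for representations over a field:

\begin{thm}\label{thm: optimal}
Let $b>1/c_K$ be rational. Let $R$ be either $\F_p(\!(u)\!)$, or $\Q_p(u)$ with $u^N=p$ and $N$ sufficiently large. Then there is a representation $M$ of $\Gal_K$ over $R$ with $w_K(M)\geq1$ such that $D_{\rig,K}(M)$ does not extend to a projective $\varphi$-module over $\Lambda_{R,(0,b],K}$.
\end{thm}

If $p\in uR_0$ and $P_L$ acts trivially on $M_0/uM_0$, then Theorem~\ref{thm: main} applies to every $b<1/c_L$. If $R$ is a local field with uniformizer $u$, then $P_K$ acts unipotently on $M_0/uM_0$, so $w_K(M)\geq1/d$. This gives:

\begin{corollary}\label{cor: field}
If $R$ is a local field with uniformizer $u$, the $(\varphi,\Gamma_K)$-module of every $d$-dimensional representation over $R$ converges on $(0,b]$ for all $b<1/(c_Kd)$. In particular, if $K$ is tamely ramified, every $d$-dimensional $\Q_p$-linear representation of $\Gal_K$ is overconvergent on $0<v_p(\pi)<1/(2d)$.
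\end{corollary}

These results concern the best bound valid for all representations. An individual representation, such as a character of $\Gamma_K$, may converge further, and we make no assertion at the endpoint $b=w_K(M)/c_K$.

We now describe the proof. Near the boundary, the $(\varphi,\Gamma)$-module is the image of a normalized trace on $(\tL\otimes M)^{H_K}$. We write this projector as the residue of the resolvent $(\gamma-1+z)^{-1}$, where $\gamma$ generates $\Gamma$ and $z$ is a variable. Wherever the resolvent exists, the projector continues analytically, and so does its image. By perturbation, it is enough to bound the resolvent for the trivial representation in characteristic $p$. That is a question about approximate eigenvectors in a field, so it is multiplicative. Witt vectors make it additive, and Fontaine's map $\theta$ moves it to characteristic $0$, where Tate's trace answers it in terms of the different. Theorem~\ref{thm: optimal} is proved independently, using local class field theory.

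Extending a module by descent along Frobenius is modeled on the Frobenius antecedents of Christol and Dwork~\cite{CD}. The inversion of $\gamma-1$ in Lemma~\ref{lemma: gap} follows~\cite{CC,Col,Ked}. The idea that the imperfect rings can be recognized by the speed at which $\Gamma$ acts appears in work of Berger--Rozensztajn~\cite{BR} and Porat~\cite{Por2}.

\section{Classical rings and the different}

We say that an additive operator $T$ \emph{gains} $a$ for a valuation $v$ if $v(Ty)\geq v(y)+a$ for all $y$. The real number $a$ may be negative.

Let $C:=\mathbf{C}_p^\flat$, let $\eps\in C$ be a compatible system of primitive $p$-power roots of unity, and put $\opi:=\eps-1$ and $\pi:=[\eps]-1$. We normalize the valuation of $C$ by $v(\opi)=1$, so that
\begin{equation}\label{eq: theta}
v_p(\theta([y]))=\tfrac{p}{p-1}\,v(y).
\end{equation}
For $L/\Q_p$ finite, the field of norms $\E_L\subset C$ is a finite separable extension of $\F_p(\!(\opi)\!)$ with absolute Galois group $H_L$. Put $\mathcal I:=\Z[1/p]\cap[0,1)$. We use two standard facts from~\cite[\S\S8--9]{Col}. The first is that
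\begin{equation}\label{eq: decomposition}
C^{H_L}=\hplus_{i\in\mathcal I}\eps^i\E_L,
\end{equation}
with $v(\sum\eps^iy_i)-\min_iv(y_i)$ bounded. The second is that there is a constant $A_L$ such that, for $g\in\Gamma_L$ close to $1$,
\begin{equation}\label{eq: speed}
g-1\text{ gains }p^{v_p(\chi(g)-1)}-A_L\text{ on }\E_L.
\end{equation}

For real $\delta$, set
\[ c(\delta):=\max_{k\in\Z}\,p^k\bigl(2+(p-1)(\delta-k)\bigr), \]
so that $c_L=c(\delta_L)$. This function is continuous and increasing, with $c(0)=2$ and $c(\delta+1)=pc(\delta)$.

\subsection{Normalized trace maps}\label{subsec: trace}

We have $0\leq\delta_L\leq v_p(e_L)$. If $L'/L$ has ramification index $e$ and different exponent $\mathsf d$, then
\[ \delta_{L'}-\delta_L=(\mathsf d-e+1)/e_{L'}. \]
This is non-negative, and it vanishes when $L'/L$ is tame. The trace carries $\mathfrak p_{L'}^a$ onto $\mathfrak p_L^{\lfloor(a+\mathsf d)/e\rfloor}$, so $\Tr_{L'/L}$ gains $\delta_{L'}-\delta_L$ for $v_p$. For all this, see~\cite[Chapter III]{Ser}.

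Suppose that $\mu_p\subset L$. Let $H^+\subset\Gal_L$ be the kernel of $\log\chi$, and let $L^+$ be its fixed field, which is a $\Z_p$-extension of $L$. We have $H^+=H_L$, except when $p=2$ and $-1\in\chi(\Gal_L)$, in which case $H_L$ has index $2$. Choose $\gamma\in\Gal_L$ generating $\Gal_L/H^+$ topologically, and put
\[ m:=v_p(\log\chi(\gamma)). \]
Then $v_p(\chi(\gamma^{p^n})-1)=m+n$ for all $n\geq1$. We need Tate's normalized trace~\cite{Tate} with an explicit constant.

\begin{lemma}\label{lemma: trace}
There is an $L$-linear map $\tau:\widehat{L^+}\to L$ with $\tau(1)=1$ and $\tau\circ\gamma=\tau$ which gains $m-\delta_L-\frac p{p-1}$ for $v_p$.
\end{lemma}
\begin{proof}
Let $L_n\subset L^+$ have degree $p^n$ over $L$, and put $k=m+n$. If $p$ is odd, $L_n$ contains $\Q_p(\mu_{p^k})$, for which $\delta=k-\frac p{p-1}+\frac1{(p-1)p^{k-1}}$. If $p=2$, it contains $\Q_2(\zeta_{2^k}+\zeta_{2^k}^{-1})$, for which $\delta=k-2$. In both cases $\delta_{L_n}\geq m+n-\frac p{p-1}$. The compatible maps $p^{-n}\Tr_{L_n/L}$ therefore have the stated gain, and they extend by continuity.
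\end{proof}

\subsection{Witt vectors}

Let $F$ be a subfield of $C$. Every $f\in1+zF[\![z]\!]$ is uniquely a product $\prod_{n\geq1}(1-a_nz^n)$ with $a_n\in F$. We put
\[ \omega(f):=(a_1,a_p,a_{p^2},\ldots)\in W(F). \]
This is the projection from big to $p$-typical Witt vectors. Hence it is functorial in $F$ and satisfies $\omega(fg)=\omega(f)+\omega(g)$ and $\omega(1-z)=1$. Its first $n+1$ coordinates depend only on $f$ modulo $z^{p^n+1}$. If $F$ is perfect, then $\omega(f)=\sum_kp^k[a_{p^k}^{1/p^k}]$.

\begin{lemma}\label{lemma: witt}
Let $\nu>0$ and $a\geq0$. If $f=1+\sum x_nz^n$ satisfies $v(x_n)+n\nu\geq a$ for all $n\geq1$, then $v(a_n)+n\nu\geq a$ for all $n\geq1$.
\end{lemma}
\begin{proof}
The series satisfying the hypothesis form a group. Since $-a_n$ is the coefficient of $z^n$ in $f\prod_{i<n}(1-a_iz^i)^{-1}$, the claim follows by induction.
\end{proof}

\section{Rings with coefficients}

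From now on, $I$ and $J$ denote closed subintervals of $(0,\infty)$ with rational endpoints. We abbreviate $[s,s]$ to $s$ in subscripts.

\subsection{Perfect overconvergent rings}

We need valuations on the perfect rings which involve no rounding. Let $F$ be $C$ or $C^{H^+}$. It is perfect, and it is the completion of an algebraic extension of countable degree of $\F_p(\!(t)\!)$, where $t=\eps+\eps^{-1}-2$. Finite-dimensional subspaces are locally compact, so the Gram--Schmidt process gives an orthogonal basis of $F$ over $\F_p(\!(t)\!)$ consisting of algebraic elements. Multiplying by the powers of $t$, we obtain a family $\{y_\alpha\}$ such that each $y\in F$ is uniquely a convergent sum $\sum a_\alpha y_\alpha$ with $a_\alpha\in\F_p$, and $v(y)=\min\{v(y_\alpha)\mid a_\alpha\neq0\}$.

Let $W_{\geq a}\subset W(F)$ be the group of elements $\sum p^k[x_k]$ with $v(x_k)\geq a$ for all $k$. We have
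\begin{equation}\label{eq: saturated}
W_{\geq a}\cap pW(F)=pW_{\geq a}.
\end{equation}
By $p$-adic approximation, each element of $W_{\geq a}$ is uniquely a weakly convergent sum $\sum a_\alpha[y_\alpha]$ with $a_\alpha\in\Z_p$, in which only indices with $v(y_\alpha)\geq a$ occur.

\begin{definition}
Let $N$ be a $\Z_p$-module, complete for a valuation $v_N$ for which $p$ gains some $w>0$. We let $\tL^F_{N,I}$ be the module of series $f=\sum_\alpha[y_\alpha]n_\alpha$, with $n_\alpha\in N$, such that $sv(y_\alpha)+v_N(n_\alpha)\to\infty$ for all $s\in I$. It is complete for the valuations
\[ v_s(f):=\min_\alpha\{sv(y_\alpha)+v_N(n_\alpha)\},\qquad s\in I. \]
We omit $F$ from the notation when $F=C$.
\end{definition}

The expansions above show that $W_{\geq a}$ acts with gain $sa$, and that the module and its valuations do not depend on the basis. They also show that $\tL^F_{N,I}$ is a valued ring when $N$ is. The Galois group acts continuously and isometrically through $W(F)$, and $\varphi:\tL_{N,I}\to\tL_{N,I/p}$ is a bijection with $v_{s/p}(\varphi f)=v_s(f)$. Restriction to a subinterval is injective. The map $\tL^F_{N,I}\to\tL_{N,I}$ is an isometry, because a finite orthogonal family over $\F_p(\!(t)\!)$ extends to an orthogonal basis of $C$.

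We always give $R$ and $M$ valuations which define their topologies and satisfy $v(ux)=v(x)+1$. Any two such valuations differ by a bounded amount. The ring $\tL_{R,I}$ is then the perfect ring of~\cite[\S3.1]{Bel}, with our indexing, and $\tL_{M,I}=\tL_{R,I}\otimes_RM$.

\subsection{The action of $H^+$}

The next lemma is the usual consequence of the first Tate--Sen axiom, as in~\cite[\S3.2]{BC}. We include the proof to show that the loss is arbitrarily small.

\begin{lemma}\label{lemma: almost}
Let $F=C^{H^+}$ and $I\subset(0,b]$, and let $0<\kappa<w/b$.
\begin{enumerate}
\item If $H^+$ acts trivially on $N$, then $(\tL_{N,I})^{H^+}=\tL^F_{N,I}$.
\item Let $B$ be a complete valued $\Z_p$-algebra, not necessarily commutative, with $v_B(p)\geq w$. Let $\rho:H^+\to B^\times$ be a continuous homomorphism with $v_B(\rho(h)-1)\geq w$ for all $h$. Then there is $U\in\tL_{B,I}^\times$ with $\rho(h)h(U)=U$ for all $h\in H^+$ and $v_s(U-1)\geq w-\kappa s$ for all $s\in I$.
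\end{enumerate}
\end{lemma}
\begin{proof}
Let $H'\subset H^+$ be an open normal subgroup. Choose $\beta\in C^{H'}$ with trace $1$ in $F$. Replacing it by a $p$-power root, we may assume that $v(\beta)\geq-\kappa$. Then $\Tr[\beta]\in1+pW_{\geq-\kappa}$ by~\eqref{eq: saturated}. Hence $\xi:=[\beta]/\Tr[\beta]$ has trace $1$ and gains $-\kappa s$.

For (1), approximate an invariant element $f$ by a finite sum $f'=\sum[y_\alpha]n_\alpha$. It is fixed by some $H'$. Then $\Tr(\xi f')\in\tL^F_{N,I}$, and $f-\Tr(\xi f')=\Tr(\xi(f-f'))$ is arbitrarily small.

For (2), let $h\mapsto c_h$ be a continuous cocycle with $v_s(c_h-1)\geq a\geq w$ for all $h$ and $s$. Choose $H'$ on which $v_s(c_h-1)\geq a+1+\kappa b$, and put $V:=\sum_hc_hh(\xi)$, summing over representatives of $H^+/H'$. Then $v_s(V-1)\geq a-\kappa s>0$, and the cocycle relation gives $v_s(c_hh(V)-V)\geq a+1$. So the cocycle $V^{-1}c_hh(V)$ satisfies the hypothesis with $a+1$ in place of $a$. We start from $c=\rho$ and $a=w$, iterate, and let $U$ be the product of the successive elements $V$.
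\end{proof}

\subsection{Imperfect overconvergent rings}

Suppose that $v_R(p)>b$ and $I\subset(0,b]$. Then $v_s(\pi/[\opi]-1)>0$ on $I$. So the closure $\Lambda_{R,I}$ of $R[\pi^{\pm1}]$ in $\tL_{R,I}$ is the ring of Laurent series converging on $I$, and $v_s(\sum r_l\pi^l)=\min_l\{v_R(r_l)+ls\}$. Since $v_{s/p}(\varphi(\pi)/\pi^p-1)>0$, the ring $\Lambda_{R,I/p}$ is free over $\varphi(\Lambda_{R,I})$ on $1,\pi,\ldots,\pi^{p-1}$. Thus
\begin{equation}\label{eq: free}
\varphi^{-n}(\Lambda_{R,I/p^n})=\bigoplus_{i\in\mathcal I_n}[\eps]^i\Lambda_{R,I},\qquad\mathcal I_n:=\mathcal I\cap p^{-n}\Z.
\end{equation}

As in~\cite{Bel}, a projective module $D$ over $(0,b]$ is a vector bundle, that is, a compatible system of finite projective modules $D_I$ for $I\subset(0,b]$. It is a $\varphi$-module if it is given an isomorphism from $\varphi^*D$ to the restriction of $D$ to $(0,b/p]$. Restriction of sections to a subinterval is injective. Consequently, an identity between linear or semilinear maps of vector bundles holds everywhere once it holds on a subinterval. We refer to this as \emph{continuation}.

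\begin{lemma}\label{lemma: morphisms}
Let $D$ and $D'$ be projective $\varphi$-modules over $\Lambda_{R,(0,b]}$. Every morphism between their restrictions to $(0,b']$ extends uniquely to $(0,b]$.
\end{lemma}
\begin{proof}
View the morphism as a $\varphi$-invariant section $f$ of $D^\vee\otimes D'$, and choose $n$ with $b/p^n\leq b'$. By~\eqref{eq: free}, over $(0,b/p^n]$ we may write uniquely $f=\sum_{0\leq j<p^n}[\eps]^j\varphi^n(f_j)$, where the $f_j$ are sections over $(0,b]$. Since $f=\varphi^n(f)$ near the boundary, $f_0$ extends $f$. It is unique and $\varphi$-invariant by continuation.
\end{proof}

We start from the known result for small radius. Write
\[ \tD_{I,K}:=(\tL_{R,I}\otimes_RM)^{H_K}. \]

\begin{thm}[{\cite[Theorem 1.1, \S3.3, \S4]{Bel}; see \cite{BC,Col,KL} when $p\in R^\times$}]\label{thm: small}
There are $b_0>0$ and a projective $(\varphi,\Gamma_K)$-module $D_{(0,b_0],K}(M)$, functorial in $M$, with the following properties for $J\subset(0,b_0]$.
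\begin{enumerate}
\item There is a $\Gal_K$- and $\varphi$-equivariant isomorphism
\[ \tL_{R,J}\otimes_{\Lambda_{R,J,K}}D_{J,K}(M)\cong\tL_{R,J}\otimes_RM. \]
\item The ring $\Lambda_{R,J,K}=D_{J,K}(R)$ is finite projective over $\Lambda_{R,J}$, and $\tL_{R,J}^{H_K}=\hplus_{i\in\mathcal I}[\eps]^i\Lambda_{R,J,K}$. The summands with $i\in\mathcal I_n$ make up $\varphi^{-n}(\Lambda_{R,J/p^n,K})$.
\end{enumerate}
Given a finite extension $L/K$, we also have $D_{J,L}(M)=\Lambda_{R,J,L}\otimes D_{J,K}(M)$, after shrinking $b_0$.
\end{thm}

Taking invariants, we obtain
\begin{equation}\label{eq: D decomposition}
\tD_{J,K}=\hplus_{i\in\mathcal I}[\eps]^iD_{J,K}(M)\qquad\text{for }J\subset(0,b_0].
\end{equation}
We write $\Pi$ for the projection onto the summand $i=0$. It is compatible with shrinking $J$ and with enlarging $K$.

\section{The resolvent of $\Gamma$ for families}

We keep the notation $L$, $H^+$, $\gamma$, $m$ of \S\ref{subsec: trace}. Fix an irrational number $\eta\in(0,1)$, and put
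\[ \nu:=p^{m-1}\bigl(1+(p-1)\eta\bigr),\qquad\text{so that}\quad p^{m-1}<\nu<p^m. \]
If a module $N$ carries valuations $v_s$ for $s\in I$, we let $N\{z\}$ be the module of series $\sum_{n\in\Z}y_nz^n$ with $v_s(y_n)+n\nu s\to\infty$ as $|n|\to\infty$, for all $s\in I$. We extend $v_s$ to it by taking the minimum of these numbers. For subfields of $C$ we use $s=1$ and $v_1=v$. When $\gamma$ acts on $N$, we let it fix $z$ and define
\[ \Delta:=\gamma-1+z:N\{z\}\to N\{z\}. \]

\subsection{The action of $\Gamma$ near the boundary}

We first show that $\Pi$ is the residue of $\Delta^{-1}$.

\begin{lemma}\label{lemma: gap}
Let $s>0$, and let $N$ be a $\Z_p[\![\pi]\!][1/\pi]$-module, complete for a valuation $v_s$, with a semilinear automorphism $\gamma$. Assume that $\gamma$ and $\Z_p[\![\pi]\!]$ gain $0$, and that $v_s(\pi y)=v_s(y)+s$. Assume also that $p$ and $\gamma^q-1$ gain $q\nu's$, for some $q=p^j>1$ and some $\nu'>\nu$. Give $\widetilde N:=\hplus_{i\in\mathcal I}[\eps]^iN$ the minimum valuation and the diagonal action of $\gamma$.

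Then $\Delta$ is bijective on $\widetilde N\{z\}$. For $y=\sum[\eps]^iy_i\in\widetilde N$, the coefficient of $z^{-1}$ in $\Delta^{-1}y$ is $y_0$.
\end{lemma}
\begin{proof}
We have $(\gamma-1)^q\equiv\gamma^q-1$ modulo $p\Z[\gamma]$, so $(\gamma-1)^q$ gains $q\nu's$ on $N$. Hence the series $\sum_{l\geq0}(1-\gamma)^lz^{-l-1}$ converges and inverts $\Delta$ on $N\{z\}$.

For $k\geq1$, let $X_k$ be the sum of the modules $[\eps]^iN$ where $i$ has exact denominator $p^k$. It is stable under $\gamma$. Put $n:=\max\{j,k-m\}$ and $r:=p^{m+n-k}$, so that $1\leq r\leq qp^{m-1}$. For such an $i$, the number $a:=i(\chi(\gamma^{p^n})-1)$ lies in $r\Z_p^\times$, and
\[ (\gamma^{p^n}-1)([\eps]^iy)=[\eps]^i\Bigl(\bigl((1+\pi)^a-1\bigr)y+(1+\pi)^a(\gamma^{p^n}-1)y\Bigr). \]
Modulo $p$, the series $(1+\pi)^a-1$ is $\pi^r$ times a unit. The remaining terms gain $q\nu's>rs$. Therefore $\gamma^{p^n}-1$ is invertible on $X_k$, and its inverse gains $-qp^{m-1}s$.

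The same holds for $\gamma^q-1$, which divides $\gamma^{p^n}-1$ in $\Z[\gamma]$. It then holds for $(\gamma-1)^q$, by the congruence above. The bound is uniform in $k$, and $\nu>p^{m-1}$. So $\sum_{l\geq0}(-z)^l(\gamma-1)^{-l-1}$ converges and inverts $\Delta$ on $(\hplus_kX_k)\{z\}$. The two series give the formula for the coefficient of $z^{-1}$.
\end{proof}

\begin{corollary}\label{cor: residue}
Let $M$ be a representation of $\Gal_L$ over $R$. There are arbitrarily small rational $a>0$ such that $\Delta$ is bijective on $\tD_{a,L}\{z\}$ and such that, for $f\in\tD_{a,L}$, the coefficient of $z^{-1}$ in $\Delta^{-1}f$ is $\Pi f$.
\end{corollary}
\begin{proof}
Choose $v_R$ with $v_R(p)>0$, a small rational $s_0>0$, and generators $d_1,\ldots,d_r$ of $D_{s_0,L}(M)$ over $\Lambda_{R,s_0}$. Take $q=p^j>1$ so large that $qp^m-1>q\nu$ and
\[ (\gamma^q-1)d_i=\sum_kg_{ik}d_k\quad\text{with }v_{s_0}(g_{ik})\geq1. \]
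This is possible because the action is continuous.

For $a=s_0/p^n$, give $D_{a,L}(M)$ the quotient valuation defined by the generators $\varphi^n\gamma^l(d_i)$, $0\leq l<q$. Then $\gamma$ gains $0$. Since $\gamma^q(\pi)/\pi\equiv1$ modulo $(p,\pi^{qp^m-1})$ in $\Z_p[\![\pi]\!]$, the operator $\gamma^q-1$ gains
\[ \min\{1,\ v_R(p),\ (qp^m-1)a\}. \]
For large $n$ the last term is the smallest, and Lemma~\ref{lemma: gap} applies to~\eqref{eq: D decomposition}.
\end{proof}

\subsection{The resolvent in characteristic $p$}

The following estimate is the source of the constant $c_L$.

\begin{proposition}\label{prop: sharp}
Let $F=C^{H^+}$. Then $\Delta$ is bijective on $F\{z\}$, and $\Delta^{-1}$ gains $-c(\delta_L+\eta)$.
\end{proposition}
\begin{proof}
By~\eqref{eq: speed}, $\gamma^q-1$ gains $qp^m-A_L$ on $\E_L$ when $q$ is a large power of $p$. Since $\nu<p^m$, Lemma~\ref{lemma: gap} and~\eqref{eq: decomposition} show that $\Delta$ is bijective on $C^{H_L}\{z\}$. It commutes with $H^+/H_L$, so it is bijective on $F\{z\}$.

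For the estimate, we use the multiplicative structure of $F\{z\}$. Let $\mathcal U^+$ (resp.\ $\mathcal U^-$) be the group of elements $1+g$ such that $v(g)>0$ and $g$ involves only positive (resp.\ negative) powers of $z$. We recall the factorization
\[ F\{z\}\smallsetminus\{0\}=F^\times\times z^{\Z}\times\mathcal U^-\times\mathcal U^+. \]
Indeed, $\nu$ is irrational, so a non-zero series has a unique dominant term and can be written $xz^n(1+g)$ with $v(g)>0$. Split $g=g^-+g^0+g^+$ according to the sign of the exponent. Dividing $1+g$ by $(1+g^-)(1+g^0)(1+g^+)$ at least doubles $v(g)$, and we iterate. Uniqueness follows by comparing dominant terms and then exponents.

Write $f\mapsto f^+$ for the projection to $\mathcal U^+$. It is a $\gamma$-equivariant homomorphism. The construction shows that $v((1+g)^+-1)\geq v(g)$ when $v(g)>0$.

Now let $f\neq0$, and put $a:=v(\Delta f)-v(f)$. We must show that $a\leq c(\delta_L+\eta)$, so we may assume that $a>0$. Then $\gamma(f)/f=(1-z)(1+g)$ with $v(g)=a$. Projecting to $\mathcal U^+$ and applying $\omega$, we obtain
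\[ (\gamma-1)\alpha=1+\beta\quad\text{in }W(F),\qquad\alpha:=\omega(f^+),\quad\beta:=\omega((1+g)^+). \]
By Lemma~\ref{lemma: witt}, $\alpha\in W_{\geq-\nu}$ and $\beta=\sum_{j\geq0}p^j[\beta_j]$ with $v(\beta_j)\geq ap^{-j}-\nu$.

The map $\theta\circ\varphi^{-m}$ is defined on $W_{\geq-\nu}$, commutes with $\gamma$, and takes values in $\widehat{L^+}$. We apply it, followed by the trace $\tau$ of Lemma~\ref{lemma: trace}. The left side is killed, so $\tau(\theta\varphi^{-m}\beta)=-1$. Hence
\[ v_p(\theta\varphi^{-m}\beta)\leq\delta_L+\tfrac p{p-1}-m. \]
By~\eqref{eq: theta}, there is therefore some $j\geq0$ with
\[ j+\frac{p^{1-m}}{p-1}\bigl(ap^{-j}-\nu\bigr)\leq\delta_L+\frac p{p-1}-m. \]
Put $k:=j+m-1$, and recall that $p^{1-m}\nu=1+(p-1)\eta$. The inequality becomes
\[ a\leq p^k\bigl(2+(p-1)(\delta_L+\eta-k)\bigr)\leq c(\delta_L+\eta).\qedhere \]
\end{proof}

\subsection{The resolvent with coefficients}

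We now treat both $p$ and the Galois action on $M$ as perturbations.

\begin{proposition}\label{prop: surjective}
Let $\rho$ denote the action of $\Gal_L$ on $M$. Suppose that $M$ has a valuation for which $p$ and all the operators $\rho(g)-1$ gain $w$, and that $b\,c(\delta_L+\eta)<w$. Then for every $I\subset(0,b]$, the operator $\Delta$ is surjective on $(\tL_{R,I}\otimes_RM)^{H^+}\{z\}$.
\end{proposition}
\begin{proof}
Put $F=C^{H^+}$ and $c'=c(\delta_L+\eta)$, and choose $\kappa>0$ with $(c'+\kappa)b<w$. Apply Lemma~\ref{lemma: almost} to $B=\End_R(M)$ with its operator valuation. Multiplication by $U$ identifies $\tL^F_{M,I}$ isometrically with $(\tL_{R,I}\otimes_RM)^{H^+}$. Let $\gamma_0$ denote the action of $\gamma$ on Witt vectors alone. Under this identification, $\gamma$ acts as $G\gamma_0$, where
\[ G=U^{-1}\rho(\gamma)\gamma_0(U),\qquad v_s(G-1)\geq w-\kappa s. \]
Thus $\Delta=\Delta_0+(G-1)\gamma_0$, with $\Delta_0:=\gamma_0-1+z$.

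We lift the inverse given by Proposition~\ref{prop: sharp}. For each basis element $y_\alpha$ of $F$, write $\Delta^{-1}y_\alpha=\sum_nt_{\alpha,n}z^n$ in $F\{z\}$. Then $v(t_{\alpha,n})+n\nu\geq v(y_\alpha)-c'$. The formula
\[ T\bigl([y_\alpha]xz^l\bigr):=\sum_n[t_{\alpha,n}]xz^{n+l}\qquad(x\in M) \]
therefore defines an operator on $\tL^F_{M,I}\{z\}$ which gains $-c's$ for $v_s$.

The coefficient of $z^n$ in $\Delta_0(\sum_n[t_{\alpha,n}]z^n)-[y_\alpha]$ lies in $W_{\geq v(y_\alpha)-c'-n\nu}$, and it vanishes modulo $p$. By~\eqref{eq: saturated}, $\Delta_0T-1$ gains $w-c's$. Consequently $\Delta T-1$ gains
\[ w-(c'+\kappa)s\geq w-(c'+\kappa)b>0 \]
for all $s\in I$. So $\Delta T$ is invertible, and $\Delta$ is surjective.
\end{proof}

\subsection{The construction of $(\varphi,\Gamma)$-modules}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
We first arrange the hypotheses of Proposition~\ref{prop: surjective}. Choose $w$ with $bc_L<w<w_L(M)$. Let $v_0(x):=\max\{j\mid x\in u^jM_0\}$, and put
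\[ v_M(x):=\inf\{v_0(\mu x)-nw\mid n\geq0,\ \mu\in\mathfrak m_L^n\}. \]
Since $w<w_L(M)$, the difference $v_M-v_0$ is bounded. The valuation $v_M$ is $\Gal_L$-invariant, and $\mathfrak m_L$ gains $w$.

The elements $g\in\Gal_L$ such that $g-1$ gains $w$ form an open subgroup containing $P_L$. We replace $L$ by the fixed field of this subgroup and adjoin $\mu_p$. This is a tame extension, so $\delta_L$ does not change. We then choose $\eta$ so small that $b\,c(\delta_L+\eta)<w$. Finally, we give $R$ the valuation induced from its closed embedding in $\End_R(M)$, so that $v_R(p)\geq w>b$. The hypotheses of Proposition~\ref{prop: surjective} now hold both for $M$ and for the trivial representation $R$.

\smallskip
\emph{Continuation of $\Pi$.} Take $b_0<b$ as in Theorem~\ref{thm: small}, for both $K$ and $L$. Take $a<b_0$ as in Corollary~\ref{cor: residue}, and put $I=[a,b]$. We view $\tD_{I,L}$ as a submodule of $\tD_{a,L}$, and we claim that it is stable under $\Pi$.

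If $f\in\tD_{I,L}$ is fixed by $H^+$, Proposition~\ref{prop: surjective} shows that all coefficients of $\Delta^{-1}f$ lie in $\tD_{I,L}$. One of them is $\Pi f$. This proves the claim when $H^+=H_L$. Otherwise $p=2$, and there is $\iota\in H^+$ with $\chi(\iota)=-1$. The element $[\eps]-[\eps]^{-1}=[\eps]^{-1}\pi(\pi+2)$ is a unit of $\Lambda_{R,I}$. Any $f\in\tD_{I,L}$ can then be written
\[ f=f_0+[\eps]f_1,\qquad f_1:=\frac{f-\iota f}{[\eps]-[\eps]^{-1}}, \]
with $f_0$ and $f_1$ fixed by $H^+$. The claim follows because $\Pi$ is $\Lambda_{R,a}$-linear.

Now choose $n$ with $b/p^n\leq b_0$. For $J\subset(0,b]$, put
\[ \mathcal E_J(M):=\varphi^{-n}\bigl(D_{J/p^n,K}(M)\bigr)\subset\tD_{J,K}. \]
By~\eqref{eq: free}, these modules form a vector bundle $\mathcal E(M)$ over $\Lambda_{R,(0,b]}$. For $J\subset(0,b_0]$ we have $\mathcal E_J(M)=\bigoplus_{i\in\mathcal I_n}[\eps]^iD_{J,K}(M)$, so $\Pi$ is an endomorphism of $\mathcal E(M)$ over $(0,b_0]$.

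Let $f\in\mathcal E_I(M)$. By the claim, $\Pi f\in\tD_{I,L}\cap D_{a,K}(M)$. In particular it is fixed by $H_K$. Comparing the decompositions~\eqref{eq: D decomposition} over $I/p^n$ and over $a/p^n$, we find
\[ \varphi^n(\Pi f)\in\tD_{I/p^n,K}\cap D_{a/p^n,K}(M)=D_{I/p^n,K}(M). \]
Thus $\Pi$ restricts to a $\Lambda_{R,I}$-linear endomorphism of $\mathcal E_I(M)$. By continuation, this agrees over $[a,b_0]$ with the endomorphism already defined there. Hence $\Pi$ extends to an endomorphism of $\mathcal E(M)$ over all of $(0,b]$.

\smallskip
\emph{The image of $\Pi$.} For $J\subset(0,b]$, define
\[ D_{J,K}(M):=\Pi\,\mathcal E_J(M),\qquad\Lambda_{R,J,K}:=\Pi\,\mathcal E_J(R). \]
The identities
\[ \Pi^2=\Pi,\qquad\sum_{i\in\mathcal I_n}[\eps]^i\,\Pi\,[\eps]^{-i}=1,\qquad\Pi\,[\eps]^i\,\Pi=0\quad(i\in p^{-n}\Z\smallsetminus\Z) \]
hold over $(0,b_0]$, and so they hold everywhere. Therefore
\begin{equation}\label{eq: descent}
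\mathcal E_J(M)=\bigoplus_{i\in\mathcal I_n}[\eps]^iD_{J,K}(M),
\end{equation}
and likewise for $R$. By continuation again, $\Lambda_{R,J,K}$ is a subring of $\mathcal E_J(R)$, the map $\Pi$ is linear over it and commutes with $\Gamma_K$, and $\varphi$ carries $D_{J,K}(M)$ into $D_{J/p,K}(M)$.

The module $\mathcal E_J(M)$ is finite projective over $\mathcal E_J(R)$, which is finite free over $\Lambda_{R,J,K}$. Its direct summand $D_{J,K}(M)$ is thus finite projective over $\Lambda_{R,J,K}$. Moreover,~\eqref{eq: descent} says that
\[ \mathcal E_J(R)\otimes_{\Lambda_{R,J,K}}D_{J,K}(M)=\mathcal E_J(M). \]
The linearization of $\varphi$, over either $\Lambda_{R,J/p}$ or $\Lambda_{R,J/p,K}$, is an isomorphism. Indeed, after the finite free base change adjoining $[\eps]^{1/p^n}$, it is the transport by $\varphi^{-n}$ of the corresponding isomorphism over $J/p^{n+1}$. Applying $\varphi^{-n}$ to Theorem~\ref{thm: small}(1), we also obtain
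\[ \tL_{R,J}\otimes_{\Lambda_{R,J,K}}D_{J,K}(M)=\tL_{R,J}\otimes_{\mathcal E_J(R)}\mathcal E_J(M)\xrightarrow\sim\tL_{R,J}\otimes_RM. \]
This map is induced by the inclusion, so it is equivariant.

Uniqueness and functoriality follow from Lemma~\ref{lemma: morphisms} and continuation. For the same reason, $\Lambda_{R,(0,b],K}$ agrees with the ring of~\cite{Bel} whenever both are defined.
\end{proof}

\section{Optimality}

We conclude by proving Theorem~\ref{thm: optimal}. The examples are induced from characters $(1-u)^\ell$, where $\ell:\Gal_L\to\Z_p$ is as ramified as possible. We write $e'$ for the ramification index of $\E_L/\F_p(\!(\opi)\!)$, and $H_L^y$ for the upper ramification groups of $H_L$, viewed as the absolute Galois group of $\E_L$.

\begin{lemma}\label{lemma: ramified}
Let $c'<c_K$. There are a finite tame extension $L/K$ and a continuous homomorphism $\ell:\Gal_L\to\Z_p$ with the following property. For all large $n$, the reduction of $\ell$ modulo $p^{n+1}$ is non-trivial on $H_L^y$ for some $y>e'p^{n+1}c'$.
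\end{lemma}
\begin{proof}
Choose $L/K$ tame, with residue degree at least $4$ and with $e:=e_L>2$ so large that $c(\delta_K-2/e)>c'$. Choose an integer $i$ prime to $p$ with
\[ \frac{pe}{p-1}-2\leq i<\frac{pe}{p-1}. \]
Let $U^j$ denote the higher unit groups of $L$. Every $p$th power in $U^i$ lies in $U^{i+1}$, so the image of $U^i$ in $L^\times/(L^\times)^p$ has dimension at least $4$. The group $N_{L/\Q_p}(U^i)$ has at most two topological generators, and the roots of unity of $L$ form a cyclic group. Hence there is $x\in U^i$ of norm $1$ which is not the product of a $p$th power and a root of unity. By local class field theory, there is $\ell:\Gal_L\to\Z_p$ taking the value $1$ on the image of $x$ in $\Gal_L^{\mathrm{ab}}$.

Since $i>e/(p-1)$, we have $x^{p^n}\in U^{i+ne}$. The image of $x^{p^n}$ therefore lifts to an element $h_n$ of the upper ramification group $\Gal_L^{i+ne}$. It satisfies $\ell(h_n)=p^n$, and it lies in $H_L$ because $x$ has norm $1$.

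It remains to change the numbering. The Herbrand function of a finite separable extension is eventually affine, with slope the ramification index. For $L/\Q_p$ it is eventually $y\mapsto e(y-\delta_L)$; see~\cite[Chapter IV]{Ser}. So $h_n\in\Gal_{\Q_p}^{\delta_K+i/e+n}$ for large $n$.

By~\cite[\S3.3]{Win}, we have $\Gal_{\Q_p}^y\cap H_{\Q_p}=H_{\Q_p}^{\psi(y)}$, where $\psi$ is the Herbrand function of $\Q_p(\mu_{p^\infty})/\Q_p$. It interpolates the values $\psi(k)=p^k-1$ linearly, so
\[ \psi(y)=p\,c\bigl(y-\tfrac p{p-1}\bigr)-1. \]
Passing finally from $\F_p(\!(\opi)\!)$ to $\E_L$, we find that $h_n\in H_L^y$ with
\[ y\geq e'p^{n+1}c(\delta_K-2/e)-O(1), \]
where the error is independent of $n$. This proves the lemma.
\end{proof}

In the other direction, convergence bounds ramification. We use the following standard estimate~\cite{Bry}. If $\mathbf a=(\mathbf a_0,\ldots,\mathbf a_n)\in W_{n+1}(\E_L)$ satisfies $p^{n-k}e'v(\mathbf a_k)\geq-Y$ for all $k$, with $Y\geq0$, then the character of $H_L$ defined by the equation $\varphi(\alpha)-\alpha=\mathbf a$ is trivial on $H_L^y$ for $y>Y$.

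\begin{lemma}\label{lemma: conductor}
Fix $L$, a continuous homomorphism $\ell:\Gal_L\to\Z_p$, a rational $b>0$, and $n\geq0$. Let $R$ be $\F_p(\!(u)\!)$, or $\Q_p(u)$ with $u^N=p$ and $N$ sufficiently large, and put $\rho=(1-u)^\ell$. Suppose that $D_{\rig,L}(\rho)$ extends to a projective $\varphi$-module over $\Lambda_{R,(0,b],L}$. Then $\ell$ modulo $p^{n+1}$ is trivial on $H_L^y$ for $y>e'p^{n+1}/b$.
\end{lemma}
\begin{proof}
We take $N>p^n$, and so large that the explicit description of~\cite[\S3.3]{Bel} applies on $(0,b]$; in characteristic $p$ it always applies. Then $\Lambda_{R,(0,b],L}$ is the ring of analytic functions on a half-open annulus over an unramified extension of $R$. Its coordinate $\pi_L$ lifts a uniformizer of $\E_L$, and $v_s(\pi_L)=s/e'$.

The coefficient field is discretely valued, so the extended line bundle has a basis $\mathbf e$, by~\cite{Laz}. Write $\varphi(\mathbf e)=P\mathbf e$. A unit on an annulus has one dominant term throughout, so
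\[ P=x\pi_L^j(1+g),\qquad v_s(g)>0\quad\text{for }0<s\leq b/p, \]
with $x$ constant. In particular, $g$ has integral coefficients.

For the same reason, every unit near the boundary is a constant times a unit of the ring of series with integral coefficients. After scaling $\mathbf e$ by a constant, it therefore generates the integral $(\varphi,\Gamma_L)$-module attached to the lattice $R^\circ(\rho)$ in~\cite[\S4.3]{Bel} and~\cite{CC}. Then $x$ is an integral unit. Reducing the integral comparison isomorphism modulo $u^{p^n+1}$, which kills $p$, we obtain a unit $V$ of $C[u]/(u^{p^n+1})$ such that
\[ \varphi(V)=\overline PV,\qquad h(V)=(1-u)^{-\ell(h)}V\quad(h\in H_L). \]

Divide $V$ and $\overline P$ by their coefficients of $u^0$. Both equations persist. The inequality $v_{b/p}(g)>0$ shows that now
\[ \overline P=1+\sum_{l\geq1}x_lu^l,\qquad x_l\in\E_L,\quad v(x_l)+lp/b\geq0. \]
Apply $\omega$, with $u$ in place of $z$. The element $\alpha:=\omega(V)\in W_{n+1}(C)$ satisfies
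\[ \varphi(\alpha)-\alpha=\omega(\overline P),\qquad h(\alpha)-\alpha=-\ell(h). \]
By Lemma~\ref{lemma: witt}, the $k$th coordinate of $\omega(\overline P)\in W_{n+1}(\E_L)$ has valuation at least $-p^{k+1}/b$. The estimate recalled above applies with $Y=e'p^{n+1}/b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: optimal}]
Apply Lemma~\ref{lemma: ramified} with $c'=1/b$ to obtain $L$, $\ell$, and a suitable $n$. Let $R$ be as in Lemma~\ref{lemma: conductor}, with $N$ large enough for both $K$ and $L$, and put
\[ M:=\Ind_{\Gal_L}^{\Gal_K}\rho,\qquad\rho=(1-u)^\ell. \]
Since $L/K$ is tame, $P_K$ is a normal subgroup of $\Gal_K$ contained in $\Gal_L$. It acts on the induced lattice through conjugates of $\rho$, which are trivial modulo $u$. As $p\in uR^\circ$, we get $w_K(M)\geq1$.

Suppose that $D_{\rig,K}(M)$ extends to $(0,b]$. Then so does $D_{\rig,L}(M)$, by base change. The character $\rho$ is a direct summand of $M|_{\Gal_L}$, and the corresponding idempotent extends to $(0,b]$ by Lemma~\ref{lemma: morphisms}. Hence $D_{\rig,L}(\rho)$ extends to $(0,b]$. The conclusion of Lemma~\ref{lemma: conductor} now contradicts that of Lemma~\ref{lemma: ramified}.
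\end{proof}

\begin{remark}
In this proof, $L$ does not depend on $N$. For $R=\Q_p(p^{1/N})$, the representation $M$ has dimension $d=N[L:K]$ over $\Q_p$. By Lemma~\ref{lemma: morphisms}, any extension of its $\Q_p$-linear $(\varphi,\Gamma_K)$-module carries the action of $R$. So it does not converge on $0<v_p(\pi)\leq b[L:K]/d$. Thus the order of magnitude $1/d$ in Corollary~\ref{cor: field} is also correct.
\end{remark}

\end{document}
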